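\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Large sets avoiding uncountably many linear patterns.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h\prec x^d$ be a dimension function, and let $h^*(r)$ be the reciprocal of $\log(h(r)/r^d)$, made monotone. We prove that every family of linear patterns of $\sigma$-finite $\HH^{h^*}$ measure is avoided by a compact set $E\subset\R^d$ with $\HH^h(E)>0$. This extends Yavicoli's theorem on countable families. We also prove that the function $h^*$ is optimal whenever $h(r)\le r^d\exp(C\log^{1/24}(1/r))$.
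\end{abstract}

\maketitle

\section{Introduction.}

Roth's theorem says that dense sets of integers contain arithmetic progressions of length $3$. The situation changes when the variables of a linear equation range over separate sets. Congruence conditions then exclude all solutions, and they cost only a constant factor in density. At density $\alpha$ one can therefore hope to exclude about $\log(1/\alpha)$ equations at once. In this work we show that this count also governs how many linear patterns a large subset of $\R^d$ can avoid.

We write $|U|$ for the diameter of $U$. A \emph{dimension function} is a non-decreasing, right-continuous $h:[0,\infty)\to[0,\infty)$ that vanishes only at $0$, and $\HH^h$ is the associated Hausdorff measure. We write $h_2\prec h_1$ if $h_1(r)/h_2(r)\to0$ as $r\to0$.

\begin{definition}
A \emph{linear pattern} in $\R^d$ is a function
$$\psi(x_1,\dots,x_m)=b+a_1\cdot x_1+\dots+a_m\cdot x_m,$$
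where $b\in\R$ and the vectors $a_i\in\R^d$ are not all zero. A set $E$ \emph{avoids} a family $\Psi$ of patterns if no $\psi\in\Psi$ vanishes at a tuple of distinct points of $E$.
\end{definition}

We identify $\psi$ with its coefficient vector in $\R^{md+1}$, with the $\ell^1$ norm. In this way it makes sense to speak of the Hausdorff measure of a family of patterns. The number $m$ may vary within the family.

Keleti \cite{Kel1,Kel2} constructed compact subsets of the line of full dimension that avoid one-dimensional parallelograms, or the similar copies of countably many triples. Maga \cite{Mag} obtained planar versions, and M\'ath\'e \cite{Mat} treated arbitrary countable families of linear patterns. Yavicoli \cite{Yav} proved the following finer statement: for every $h\prec x^d$, every countable family of linear patterns (with $b=0$) is avoided by a compact set $E$ with $\HH^h(E)>0$. The condition on $h$ cannot be relaxed, so the hypothesis that remains to be understood is countability.

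Some uncountable families have been considered. Fraser and Pramanik \cite{FP} avoid families of functions with a common linearization. Liang and Pramanik \cite{LP} construct a Salem set of dimension $1$ together with a particular uncountable set of three-point patterns that it avoids. They also treat neighbourhoods of rational coefficients, and badly approximable coefficients, with a loss of dimension. Denson, Pramanik and Zahl \cite{DPZ} allow rough patterns, but for unions of hyperplanes their bound is in general far from full dimension. To our knowledge, no size condition beyond countability was known under which an arbitrary prescribed family can be avoided with no loss.

\begin{definition}
For $h\prec x^d$ and $r>0$, let
$$L(r):=\max\Big\{1,\ \inf_{0<s\le r}\log\frac{h(s)}{s^d}\Big\},\qquad h^*(r):=\frac1{L(r)}.$$
\end{definition}

The function $L$ is non-increasing and tends to $\infty$ as $r\to0$. Thus $h^*$, with $h^*(0)=0$, is a dimension function. Since $h$ is non-decreasing, we also have
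\begin{equation}\label{reg}
L(r/2)\le L(r)+d.
\end{equation}

\begin{mainthm}\label{A}
Let $h\prec x^d$, and let $\Psi$ be a family of linear patterns of $\sigma$-finite $\HH^{h^*}$ measure. Then there is a compact set $E\subset[0,1]^d$ that avoids $\Psi$ and carries a probability measure $\mu$ with
$$\mu(U)\le |U|^d e^{o(L(|U|))}\qquad\text{as }|U|\to0.$$
In particular, $\HH^h(E)=\infty$.
\end{mainthm}

Countable families satisfy the hypothesis for every $h$, so Theorem \ref{A} contains the theorem of \cite{Yav}. For each fixed $h$ it also applies to perfect families.

Our second result shows that $h^*$ is the exact threshold. For $t\in[1,2]$, $x,y,z\in\R^4$, put
$$\sigma_t(x):=x_1-x_2+t(x_3-x_4),\qquad \psi_t(x,y,z):=\sigma_t(x)+\sigma_t(y)-2\sigma_t(z).$$
We regard $\psi_t$ as a pattern in $\R^d$ by applying it to the first coordinates of twelve points.

\begin{mainthm}\label{B}
Let $h\prec x^d$ satisfy $L(r)=O(\log^{1/24}(1/r))$ as $r\to0$, and let $g$ be any dimension function with $h^*\prec g$. Then there is a compact set $T\subset[1,2]$ such that $\Psi=\{\psi_t:t\in T\}$ has $\HH^g(\Psi)=0$, and no compact set $E\subset\R^d$ with $\HH^h(E)>0$ avoids $\Psi$.
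\end{mainthm}

For example, for $h(r)=r^d\log(1/r)$, the function singled out in \cite{Yav}, the threshold is $1/\log\log(1/r)$. For $h(r)=r^d\exp(\log^a(1/r))$ with $0<a\le1/24$, it is $\log^{-a}(1/r)$.

\begin{remark}
Theorem \ref{A} holds for all $h\prec x^d$, but we prove its optimality only in the range stated in Theorem \ref{B}. We have not optimized the exponent $1/24$, and the method does not reach $L(r)\asymp\log(1/r)$. In particular, we do not know whether Corollary \ref{full} below is optimal. Nor do we know whether Theorem \ref{B} holds for three-point patterns.
\end{remark}

The proof of Theorem \ref{A} uses the mechanism of Keleti, M\'ath\'e and Yavicoli, in which cubes are placed near suitable lattices. We observe that one such step excludes a whole ball of patterns, and we schedule the steps efficiently.

Most of the work is in Theorem \ref{B}. An $L^2$ argument in the style of Falconer's exceptional set estimate \cite{Fal} needs about $e^{CL(r)}$ parameters $t$ at scale $r$, and we may use only slightly more than $L(r)$. We use almost-periodicity, which goes back to Croot and Sisask \cite{CS} and Sanders \cite{San}, to move the problem to a torus of dimension polynomial in $L(r)$. There an entropy inequality for generic dilates (Lemma \ref{dil}) bounds the number of bad parameters by $O(L(r))$, whatever the dimension of the torus.

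We prove Theorem \ref{A} in Section \ref{secA} and Theorem \ref{B} in Section \ref{secB}. Section \ref{secApp} contains applications.

\section{The proof of Theorem \ref{A}}\label{secA}

We first turn the hypothesis into a bound on the number of sets in a covering.

\begin{lemma}\label{cover}
Let $\Psi\subset\R^n$ be bounded, with $\HH^{h^*}(\Psi)<\infty$, and let $\varepsilon,\rho>0$. Then $\Psi$ has a covering by sets $U_j$ with $0<|U_j|\le\rho$ whose counting function $n(r):=\#\{j:|U_j|\ge r\}$ satisfies $n(r)\le\varepsilon L(r)$ for all $r$, and $n(r)=o(L(r))$ as $r\to0$.
\end{lemma}

\begin{proof}
If $\sum_jh^*(|U_j|)<\varepsilon/2$, then $n(r)/L(r)=\sum_{|U_j|\ge r}h^*(r)$ is less than $\varepsilon/2$, and it tends to $0$ by dominated convergence.

The restriction of $\HH^{h^*}$ to $\Psi$ is finite and has no atoms. Hence $\Psi$ splits into finitely many pieces of measure less than $\varepsilon/2$. Cover them one after another as above, with decreasing meshes $\rho_i\le\rho$. Choose $\rho_i$ so small that the counting functions of the earlier coverings add up to at most $\varepsilon L(r)/2$ for $r\le\rho_i$. The union of these coverings has the required properties.
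\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume $\Psi\neq\emptyset$, and we may delete from each pattern the variables with $a_i=0$. Then $\Psi$ is a countable union of non-empty bounded pieces of finite measure, on each of which $m$ is fixed and $1/q\le\|a_i\|_1\le q$ for some integer $q$.

A \emph{task} is one of these pieces together with an ordered tuple $(J_1,\dots,J_m)$ of distinct closed dyadic cubes of the same generation $p\ge1$. There are countably many tasks. To each we attach an integer $\beta$ with $2^\beta\ge8mq^2$.

Fix $\varepsilon>0$ with $\varepsilon d\le1/2$ and $\varepsilon L(2^{-n})\le n/2$ for all $n\ge1$. This is possible by \eqref{reg}. Apply Lemma \ref{cover} to the piece of the $s$-th task, with constant $2^{-s}\varepsilon/\beta$ and mesh $2^{-2p}$. Each covering set $U$ that meets the piece will be called a \emph{job}. Its \emph{length} is $\beta$, and its \emph{deadline} is the integer $D\ge2p$ with $2^{-D}\le|U|<2^{1-D}$. By dominated convergence, the total length of the jobs with deadline at most $n$ is at most $\varepsilon_nL(2^{-n})$, where $\varepsilon\ge\varepsilon_n\downarrow0$.

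\textbf{The schedule.} List the jobs by non-decreasing deadlines $D_j$, and let $\beta_j$ be their lengths. Put $B_j:=\beta_1+\dots+\beta_j$, so that $B_j\le\varepsilon_{D_j}L(2^{-D_j})\le D_j/2$. Define
$$e_j:=B_j+\min_{i\ge j}(D_i-B_i),$$
and give the $j$-th job the block of generations $(e_j-\beta_j,e_j]$. We have $e_j\le D_j$ and $e_j-\beta_j\ge e_{j-1}$, so the blocks are disjoint. Also $e_j-\beta_j\ge D_j/2\ge p$, where $p$ is the generation of the cubes of the job.

Let $u(n)$ be the number of generations up to $n$ that lie in blocks. Let $j$ be the last job with $e_j-\beta_j<n$, and let $i\ge j$ attain the minimum defining $e_j$. Then $D_i\le n+B_i$, so \eqref{reg} gives $B_i\le\varepsilon_{D_j}(L(2^{-n})+dB_i)$. Hence
\begin{equation}\label{used}
u(n)\le B_i\le2\varepsilon_{D_j}L(2^{-n})=o(L(2^{-n})).
\end{equation}

\textbf{The construction.} Start from $E_0=[0,1]^d$. At a generation outside the blocks, keep all $2^d$ children of each cube. Throughout a block, keep a single child of each cube, as follows.

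Let the block be $(n,n+\beta]$ and let its job be $U$. Choose a pattern $\psi_0=b+\sum a_i\cdot x_i$ that lies in $U$ and in the piece of the job. Put $\lambda:=2^{-n}/q$, $c_1:=\lambda/2-b$, and $c_i:=0$ for $i>1$. On a cube $Q\subset J_i$ of generation $n$, the values of $a_i\cdot x$ fill an interval of length at least $\lambda$. So $Q$ has a point with $a_i\cdot x\in c_i+\lambda\Z$, and we keep a descendant of $Q$ of generation $n+\beta$ containing that point. In the other cubes we choose arbitrarily.

Let $E_n$ be the union of the cubes kept at generation $n$, and let $E:=\bigcap_nE_n$.

\textbf{Claim:} $E$ avoids $\Psi$.

Let $\psi\in\Psi$, and let $x_1,\dots,x_m\in E$ be distinct. Choose for each $x_i$ a nested sequence of kept cubes containing it. At some generation these cubes $J_1,\dots,J_m$ are distinct. With a piece containing $\psi$ they form a task, and $\psi$ belongs to one of its jobs $U$. In the notation above, $\psi_0(x_1,\dots,x_m)$ is within $mq2^{-n-\beta}\le\lambda/8$ of $\lambda/2+\lambda\Z$. On the other hand,
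$$|(\psi-\psi_0)(x_1,\dots,x_m)|\le|U|<2^{1-n-\beta}\le\lambda/4.$$
Hence $\psi(x_1,\dots,x_m)\ne0$.

\textbf{Claim:} $E$ carries the required measure.

There are $2^{d(n-u(n))}$ cubes of generation $n$. Let $\mu$ be the natural measure, which distributes mass equally among them. If $2^{-n-1}<|U|\le2^{-n}$, then $U$ meets at most $3^d$ of these cubes. By \eqref{used},
$$\mu(U)\le6^d|U|^d2^{du(n)}=|U|^de^{o(L(|U|))}.$$
Since $h(r)\ge r^de^{L(r)}$ for small $r$, the mass distribution principle gives $\HH^h(E)=\infty$.
\end{proof}

\section{The proof of Theorem \ref{B}}\label{secB}

Throughout this section $\Lambda$ is a sufficiently large integer, and implied constants are absolute unless stated otherwise. We give $\T=\R/\Z$ and all other compact groups their Haar probability measure. For a probability density $\Phi$ on such a group, let $\KL(\Phi):=\int\Phi\log\Phi$. We use the convexity of $\KL$, the chain rule, the data processing inequality, and Pinsker's inequality $\|\Phi-1\|_1^2\le2\KL(\Phi)$, together with their usual forms for relative entropy and mutual information.

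\subsection{An entropy inequality for generic dilates}

\begin{lemma}\label{prod}
For probability densities $\varphi,\chi$ on $\T$,
$$\KL(\varphi*\chi)\lesssim\min\{\KL(\varphi),\ \KL(\chi),\ \KL(\varphi)\KL(\chi)\}.$$
\end{lemma}

\begin{proof}
The first two bounds follow from convexity. Since
$$x\log x-x+1\gtrsim(x-2)_++(\min(x,2)-1)^2,$$
both $\kappa:=\int(\chi-2)_+$ and $\|\min(\chi,2)-1\|_2^2$ are $O(\KL(\chi))$. If $\kappa\ge1/2$, the third bound follows from the first. Otherwise write $\chi=(1-\kappa)\chi_1+\kappa\chi_2$, where $\chi_1=\min(\chi,2)/(1-\kappa)$ and $\chi_2$ are densities. Then $\|\chi_1-1\|_2^2\lesssim\KL(\chi)$, and
$$\KL(\varphi*\chi_1)\le\|(\varphi-1)*(\chi_1-1)\|_2^2\le\|\varphi-1\|_1^2\|\chi_1-1\|_2^2\lesssim\KL(\varphi)\KL(\chi).$$
Also $\kappa\KL(\varphi*\chi_2)\le\kappa\KL(\varphi)\lesssim\KL(\varphi)\KL(\chi)$. Convexity finishes the proof.
\end{proof}

Let $\tau_1,\dots,\tau_D$ be indeterminates and $K:=\Q(\tau_1,\dots,\tau_D)$. The next proof views multiplication by $\tau_j$ as a shift of coordinates. This device is familiar from the study of sums of transcendental dilates \cite{KL}.

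\begin{lemma}\label{dil}
Let $\Gamma$ be a finitely generated subgroup of a finite-dimensional $K$-vector space, and let $\Theta$ be its dual torus. Let $\Theta_j\subset\Theta^2$ be the annihilator of $\{(n,\tau_jn):n\in\Gamma,\ \tau_jn\in\Gamma\}$, and write $\varphi_j(z):=\int_{\Theta_j}\varphi(z+\zeta)\,d\zeta$. Then, for bounded probability densities $\Phi,\Phi'$ on $\Theta$,
$$\sum_{j=1}^D\big\|(\Phi\otimes\Phi')_j-1\big\|_1^2\lesssim\KL(\Phi)+\KL(\Phi').$$
\end{lemma}

\begin{proof}
After clearing denominators, we may assume $\Gamma\subset\Z[\tau_1,\dots,\tau_D]^s$. A monomial of this module is given by a coordinate in $\{1,\dots,s\}$ and an exponent in $\Z_{\ge0}^D$. Order the monomials lexicographically. Multiplication by $\tau_j$ acts on them by the order-preserving shift $a\mapsto a+e_j$, where $e_j$ is now the $j$-th unit vector.

Let $\mathcal A$ be the finite set of leading monomials of non-zero elements of $\Gamma$. By echelon reduction, $\Gamma$ has a basis $(n_a)_{a\in\mathcal A}$ in which $n_a$ has leading monomial $a$. The characters $\theta_a:=n_a\cdot\theta$ identify $\Theta$ with $\T^{\mathcal A}$.

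Let $\theta,\theta'$ be independent, with densities $\Phi,\Phi'$. Let $w_a$ be the expected value of $\KL$ of the conditional density of $\theta_a$ given $\theta_{<a}$. Define $w'_a$ in the same way, and set both equal to zero outside $\mathcal A$. The chain rule gives $\sum w_a=\KL(\Phi)$ and $\sum w'_a=\KL(\Phi')$.

Fix $j$. The group $\{n\in\Gamma:\tau_jn\in\Gamma\}$ also has an echelon basis $(p_a)_{a\in\mathcal A_j}$. The characters $\zeta_a:=p_a\cdot\theta+(\tau_jp_a)\cdot\theta'$ identify $\Theta^2/\Theta_j$ with $\T^{\mathcal A_j}$, and their joint density is $(\Phi\otimes\Phi')_j$. Let $\mathcal F_a$ be the $\sigma$-algebra generated by $\theta_{<a}$ and $\theta'_{<a+e_j}$. All $\zeta_b$ with $b<a$ are $\mathcal F_a$-measurable, and
$$\zeta_a=c\,\theta_a+c'\theta'_{a+e_j}+(\text{an $\mathcal F_a$-measurable term}),\qquad c,c'\in\Z\setminus\{0\}.$$
Multiplication by a non-zero integer does not increase $\KL$. We apply the chain rule, convexity, and then Lemma \ref{prod} conditionally on $\mathcal F_a$. Since $\theta$ and $\theta'$ are independent, we get
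$$\KL\big((\Phi\otimes\Phi')_j\big)\lesssim\sum_a\min\{w_a,\ w'_{a+e_j},\ w_aw'_{a+e_j}\}.$$
Write $\bar w:=\min(1,w)$, and note that $\min\{1,w,w',ww'\}=\bar w\bar w'$. By Pinsker's inequality and the trivial bound,
\begin{equation}\label{edge}
\big\|(\Phi\otimes\Phi')_j-1\big\|_1^2\lesssim\min\Big\{1,\sum_a\bar w_a\bar w'_{a+e_j}\Big\}.
\end{equation}

Form random sets $S,S'\subset\mathcal A$ by including each $a$ with probabilities $\bar w_a$ and $\bar w'_a$ respectively, all independently. Say that $j$ \emph{occurs} if $a\in S$ and $a+e_j\in S'$ for some $a$. The probability of this is $1-\prod_a(1-\bar w_a\bar w'_{a+e_j})$, which is comparable to the right side of \eqref{edge}. If $j$ occurs, then $e_j$ lies in the linear span of the exponents of the monomials in $S\cup S'$. So at most $\#S+\#S'$ indices occur. Taking expectations proves the lemma.
\end{proof}

\subsection{Almost-periodicity}

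Put
$$k:=8\Lambda^5,\qquad H:=\lceil e^{4\Lambda}\rceil.$$
Lipschitz constants on tori refer to the sum of the distances in each coordinate.

The next lemma is an $L^1$ form of the almost-periodicity of \cite{CS,San}. Versions for finite groups with better exponents are due to Fei \cite{Fei} and to Hosseini, Kelley and Lovett \cite{HKL}. We give a short proof of the version we need. It uses the conditioning argument known as correlation rounding \cite{RT}, and Chang's lemma \cite{Cha}.

\begin{lemma}\label{ap}
Let $f\le e^\Lambda$ be a probability density on $[0,1/2]$, and let $F$ be the density of the difference of two independent samples from $f$. There are $\gamma\in\Z^k$ and a function $P:\T^k\to[1/\Lambda,e^\Lambda]$, with Lipschitz constant $O(e^\Lambda)$, such that
$$\int_{-1/2}^{1/2}|F(x)-P(x\gamma)|\,dx\lesssim\Lambda^{-1/2}.$$
\end{lemma}

\begin{proof}
Regard $f$ and $F$ as densities on $\T$. Let $V$ be uniform on $\T$, let $X_0,X_1,\dots$ have density $f$, all independent, and put $Z_i:=V+X_i$. Then
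$$\sum_{0\le s<\Lambda^4}I(Z_0;Z_{s+1}\mid Z_1,\dots,Z_s)\le I(Z_0;V)=\KL(f)\le\Lambda.$$
Fix $s$ for which the summand is at most $\Lambda^{-3}$, and let $p$ be the density of $(Z_1,\dots,Z_s)$. The event $p\ge1/4$ has probability at least $3/4$. By Markov's inequality there is a value $z$ with $p(z)\ge1/4$, given which the mutual information of $Z_0$ and $Z_{s+1}$ is at most $2\Lambda^{-3}$.

Given $z$, the variable $V$ has density $w(v)=\prod_if(z_i-v)/p(z)\le e^{\Lambda^5}$, and $Z_0-Z_{s+1}$ still has density $F$. Under the product of the two conditional marginals, this difference has density $F*\omega$, where $\omega:=w*w(-\,\cdot)$. Pinsker's inequality gives $\|F-F*\omega\|_1\le2\Lambda^{-3/2}$. By telescoping,
$$\|F-F*\omega^{*2\Lambda}\|_1\le4\Lambda^{-1/2}.$$

Let $S:=\{\xi\in\Z:|\widehat w(\xi)|\ge1/2\}$, a finite set. Let $\gamma_1,\dots,\gamma_l$ be a maximal subset of $S$ with no non-trivial relation with coefficients in $\{0,\pm1\}$. Choose phases so that $y_i(x):=\cos(2\pi\gamma_ix+\phi_i)$ satisfies $\int wy_i\ge1/2$. By Jensen's inequality,
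$$e^{l/4}\le\int w\prod_ie^{y_i/2}\le\|w\|_\infty\int\prod_i\big(\cosh\tfrac12+y_i\sinh\tfrac12\big)\le e^{\Lambda^5+l/8}.$$
So $l\le k$. Pad $\gamma$ with zeros to get a vector in $\Z^k$. By maximality, each $\xi\in S$ equals $n_\xi\cdot\gamma$ for some $n_\xi\in\{0,\pm1\}^k$. Put
$$P_0(\theta):=\sum_{\xi\in S}|\widehat f(\xi)|^2|\widehat w(\xi)|^{4\Lambda}\cos(2\pi n_\xi\cdot\theta).$$
Since $\sum_\xi|\widehat f(\xi)|^2\le e^\Lambda$, we have $|P_0|\le e^\Lambda$, and $P_0$ is $2\pi e^\Lambda$-Lipschitz. For the same reason, $P_0(x\gamma)$ differs from $F*\omega^{*2\Lambda}(x)$ by at most $2^{-4\Lambda}e^\Lambda$. We take $P:=\max(P_0,1/\Lambda)$.
\end{proof}

\subsection{The estimate at one scale}

For a probability density $f$ on $[0,1/2]$, let $G_{f,t}$ be the density of $\sigma_t$ under $f^{\otimes4}$. For $G\in L^1(\R)$ let
$$\osc(G,\delta):=\sup_{|a|\le\delta}\|G(\cdot+a)-G\|_1.$$

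\begin{definition}
A vector in $K^k$ is \emph{admissible} if it has the form $\tau_jn-n'$, with $n,n'\in\Z^k$ and $\|n\|_\infty,\|n'\|_\infty\le H$. A tuple $\mathbf t=(t_1,\dots,t_D)\in[1,2]^D$ is \emph{$\Lambda$-generic} if every minor of every matrix with admissible rows either is the zero polynomial or has absolute value at least $\exp(-\Lambda^{17})$ at $\tau=\mathbf t$.
\end{definition}

\begin{proposition}\label{one}
Let $f\le e^\Lambda$ be a probability density on $[0,1/2]$, and let $\mathbf t\in[1,2]^D$.
\begin{enumerate}
\item[(a)] If $\mathbf t$ is $\Lambda$-generic, then
$$\frac1D\sum_j\osc\big(G_{f,t_j},e^{-\Lambda^{23}}\big)\lesssim\Lambda^{-1/2}+(\Lambda/D)^{1/2}.$$
\item[(b)] If $D\ge e^{3\Lambda}$ and $|t_i-t_j|\ge\delta$ for $i\neq j$, then
$$\frac1D\sum_j\osc\big(G_{f,t_j},\delta e^{-\Lambda}\big)\lesssim e^{-\Lambda/2}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
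We begin with (b), which is the standard $L^2$ argument. We have $|\widehat{G_{f,t}}(\xi)|\le|\widehat f(\xi)||\widehat f(t\xi)|$. For $|\xi|\ge1/\delta$ the points $t_j\xi$ are $1$-separated. As $f$ is supported in $[0,1/2]$, the Plancherel--P\'olya inequality gives $\sum_j|\widehat f(t_j\xi)|^2\lesssim\|f\|_2^2\le e^\Lambda$. Hence
$$\frac1D\sum_j\int_{|\xi|\ge1/\delta}|\widehat{G_{f,t_j}}|^2\lesssim e^{2\Lambda}/D\le e^{-\Lambda}.$$
For $|a|\le\delta e^{-\Lambda}$, the frequencies $|\xi|<1/\delta$ contribute $O(e^{-\Lambda})$ to $\|G_{f,t_j}(\cdot+a)-G_{f,t_j}\|_2^2$. All these densities are supported in $[-3/2,3/2]$, so (b) follows by Cauchy--Schwarz.

For (a), take $\gamma$ and $P$ from Lemma \ref{ap}.

\textbf{Step 1: a gap between small and large frequencies.} For $\rho\ge1$, let $\NN_\rho$ be the $K$-span of the admissible vectors $v$ with $|v(\mathbf t)\cdot\gamma|\le\rho$. Choose a basis $(v_i)$ of $\NN_\rho$ among these vectors. If $v\in\NN_\rho$ is admissible, Cramer's rule gives a polynomial identity $\Delta v=\sum_i\Delta_iv_i$. Here $\Delta\neq0$ and the $\Delta_i$ are minors of matrices with admissible rows, so $|\Delta_i(\mathbf t)|\le(3kH)^k$. Evaluating at $\mathbf t$ and using genericity, we obtain
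$$|v(\mathbf t)\cdot\gamma|\le A\rho,\qquad A:=\lceil k(3kH)^k\exp(\Lambda^{17})\rceil.$$

Put $W:=(2H+1)^{2k+1}$ and $B:=AW^2$. The spaces $\NN_\rho\subset K^k$ increase with $\rho$, so $\NN_\rho=\NN_{B\rho}=:\NN$ for some $\rho\in\{1,B,\dots,B^k\}$. Let $\lambda:=(AW\rho)^{-1}$. Then $1/\lambda$ is an integer, $\log(1/\lambda)\lesssim\Lambda^{22}$, and for every admissible $v$,
\begin{equation}\label{gap}
\lambda|v(\mathbf t)\cdot\gamma|\le1/W\ \text{ if }v\in\NN,\qquad \lambda|v(\mathbf t)\cdot\gamma|\ge W\ \text{ if }v\notin\NN.
\end{equation}

\textbf{Step 2: transfer to a torus.} Let $\Gamma$ be the image of $\Z^k$ in $K^k/\NN$. Its dual $\Theta$ is a subtorus of $\T^k$, and Lemma \ref{dil} provides subgroups $\Theta_j\subset\Theta^2\subset\T^{2k}$. A character $(n,n')$ of $\T^{2k}$ is trivial on $\Theta^2$ exactly when $n,n'\in\NN$. It is trivial on $\Theta_j$ exactly when $\tau_jn-n'\in\NN$. For a function $\varphi$ on $\T^{2k}$, we again write $\varphi_j$ for its average along the cosets of $\Theta_j$.

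Call $\varphi$ \emph{tame} if its supremum norm and its Lipschitz constant are $O(e^{2\Lambda})$. In that case $|\varphi_j|$ is tame too. Partition $[-1/2,1/2]$ into intervals $I$ of length $\lambda$, with left endpoints $x_I$. We claim that for tame $\varphi$,
\begin{equation}\label{tr1}
\frac1{\lambda^2}\iint_{I\times I'}\varphi(x\gamma,y\gamma)\,dx\,dy=\int_{\Theta^2}\varphi(x_I\gamma+\theta,x_{I'}\gamma+\theta')\,d\theta\,d\theta'+O(e^{-\Lambda}),
\end{equation}
and that for every $u\in\R$ and every interval $J$ of length at most $\lambda$,
\begin{equation}\label{tr2}
\int_J(\varphi-\varphi_j)\big((u-t_jy)\gamma,\,y\gamma\big)\,dy=O(\lambda e^{-\Lambda}).
\end{equation}

Suppose first that $\varphi$ is a character $(n,n')$ with entries bounded by $H$. Then both formulas hold with $1/W$ in place of $e^{-\Lambda}$. This follows from \eqref{gap}, applied to $n$ and $n'$ for \eqref{tr1}, and to $\tau_jn-n'$ for \eqref{tr2}.

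For a general tame $\varphi$, convolve with the product of Fej\'er kernels of degree $H$. The uniform error is $O(e^{2\Lambda}k\log H/H)=O(e^{-\Lambda})$. The absolute values of the Fourier coefficients of the resulting polynomial add up to $O(e^{2\Lambda}(2H+1)^{2k})=O(e^{-\Lambda}W)$. The claim follows.

\textbf{Step 3: comparison with a step function.} Put
$$c_I:=\int_\Theta P(x_I\gamma+\theta)\,d\theta,\qquad\Phi_I(\theta):=P(x_I\gamma+\theta)/c_I.$$
Each $\Phi_I$ is a probability density on $\Theta$ bounded by $\Lambda e^\Lambda$, so $\KL(\Phi_I)\le2\Lambda$. By \eqref{tr1} and Lemma \ref{ap}, the step function $F':=\sum_Ic_I\mathbf 1_I$ has $\|F'\|_1\lesssim1$.

Fix $I,I'$ and let $\varphi:=P\otimes P-c_Ic_{I'}$, which is tame. Push the signed density $\varphi(x\gamma,y\gamma)\mathbf 1_{I\times I'}$ forward under $(x,y)\mapsto x+t_jy$. The value of the resulting density at $u$ is the integral of $\varphi((u-t_jy)\gamma,y\gamma)$ over a subinterval of $I'$. It vanishes for $u$ outside an interval of length $3\lambda$. By \eqref{tr2} and then \eqref{tr1}, its $L^1$ norm is at most
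$$\iint_{I\times I'}|\varphi_j(x\gamma,y\gamma)|\,dx\,dy+O(\lambda^2e^{-\Lambda})=\lambda^2c_Ic_{I'}\big\|(\Phi_I\otimes\Phi_{I'})_j-1\big\|_1+O(\lambda^2e^{-\Lambda}).$$
By Lemma \ref{dil} and Cauchy--Schwarz, the average over $j$ of the last norm is $O((\Lambda/D)^{1/2})$.

Now $G_{f,t_j}$ is the push-forward of $F\otimes F$ under the same map. Let $G'_j$ be the push-forward of $F'\otimes F'$. Summing over $I,I'$ and using Lemma \ref{ap}, we get
$$\frac1D\sum_j\|G_{f,t_j}-G'_j\|_1\lesssim\Lambda^{-1/2}+(\Lambda/D)^{1/2}.$$
Finally, $\osc(G'_j,\delta)\le\|F'\|_1\osc(F',\delta)\lesssim\delta/\lambda$. This is $O(e^{-\Lambda})$ for $\delta=e^{-\Lambda^{23}}$, which proves (a).
\end{proof}

\subsection{The set of parameters}

Let $h$ and $g$ be as in Theorem \ref{B}. Put $\Lambda_i:=2^i$. For large $i$, let $M_i$ be the largest integer with $L(e^{-M_i})\le\Lambda_i/2$. The sequence $M_i$ is non-decreasing, and the hypothesis on $L$ gives $M_i\ge c\Lambda_i^{24}$ for some $c=c(h)>0$. Hence we may fix $i_0$ so large that
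\begin{equation}\label{growth}
M_{i-1}\ge3\Lambda_i^{23}\qquad\text{for }i\ge i_0.
\end{equation}

\begin{proposition}\label{cantor}
There are a compact set $T\subset[1,2]$ with $\HH^g(T)=0$ and a probability measure $\nu$ on $T$ such that
\begin{equation}\label{sum}
\sum_{i>i_0}\ \sup_f\int\osc\big(G_{f,t},3e^{-M_{i-1}}\big)\,d\nu(t)<\infty.
\end{equation}
The $i$-th supremum is over all probability densities $f\le e^{\Lambda_i}$ on $[0,1/2]$.
\end{proposition}

\begin{proof}
There are infinitely many $i$ with $M_i\ge4M_{i-1}$. For these, $M_i/3\ge M_{i-1}+1$, so $L(e^{-M_i/3})>\Lambda_i/4$. Since $g(r)L(r)\to0$, we have $\Lambda_ig(e^{-M_i/3})\to0$ along these indices.

We can therefore choose indices $i_0<i_1<i_2<\cdots$ such that, with $\ell_s:=M_{i_s}/3$, $N_0:=1$ and $N_s:=4^s\Lambda_{i_s}$ for $s\ge1$, we have
$$\ell_s\ge10\ell_{s-1},\qquad N_s\ge2^{5\ell_{s-1}},\qquad N_s\,g(e^{-\ell_s})\le1/s\qquad(s\ge1).$$

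Level $s$ of the construction will consist of $N_s$ labelled closed intervals of length $e^{-\ell_s}$, which may overlap. Level $0$ is $[1,1+e^{-\ell_0}]$, and each interval of level $s-1$ contains $N_s/N_{s-1}$ children. Let $T$ be the limit set, and let $\nu$ be the law of the point determined by a uniformly random branch. Clearly $\HH^g(T)=0$.

Suppose that level $s-1$ has been placed, and write $\ell:=\ell_{s-1}$. Choose the left endpoints of the intervals of level $s$ independently, each uniformly in the left half of its parent. For each $i$ with $i_{s-1}<i\le i_s$, put $\Lambda:=\Lambda_i$ and split the $N_s$ labels into groups of equal size $D$, as follows. Both values of $D$ below are powers of two that divide $N_s$.
\begin{enumerate}
\item[(a)] If $\Lambda\ge\ell$, let $D:=\min(N_s,\Lambda^2)$. A group is \emph{good} if every choice of one point from each of its intervals is $\Lambda$-generic.
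\item[(b)] If $\Lambda<\ell$, let $D:=2^{5\Lambda}$. A group is \emph{good} if every such choice is $\delta$-separated, where $\delta:=e^{-\ell-8\Lambda}$.
\end{enumerate}

\textbf{Claim:} each group is good with probability at least $1-1/\Lambda$.

In case (b) the intervals have length at most $\delta$, so it suffices that their left endpoints be $2\delta$-separated. This fails with probability at most $8D^2\delta e^\ell\le1/\Lambda$.

In case (a), let $0<\eta\le1$. A monic polynomial of degree $n$ in one variable has absolute value at least $\eta^n$ outside a set of length $2n\eta$. Apply this to one variable at a time, passing to the leading coefficient each time. It follows that a non-zero integer polynomial of total degree at most $k$ has absolute value at least $\eta^k$ at the left endpoints, except with probability at most $4k\eta e^\ell\le4k\eta e^\Lambda$.

The number of minors to be considered is $\exp(O(k^2\Lambda))=\exp(O(\Lambda^{11}))$. Take $\eta:=\exp(-C\Lambda^{11})$ with $C$ a large absolute constant. With probability at least $1-1/\Lambda$, all non-zero minors then have absolute value at least $\eta^k\ge2\exp(-\Lambda^{17})$ at the left endpoints. The minors have Lipschitz constant $\exp(O(\Lambda^6))$ on $[1,2]^D$, and $\ell_s\ge\Lambda^{23}$ by \eqref{growth}. So the group is good, and the claim is proved.

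Let $b_i$ be the proportion of bad groups for the index $i$. By the claim, we can fix level $s$ so that $\sum b_i\le\sum\Lambda_i^{-1}$, where both sums are over $i_{s-1}<i\le i_s$. This completes the construction.

In case (a) we have $3e^{-M_{i-1}}\le e^{-\Lambda^{23}}$ by \eqref{growth}. In case (b) we have $3e^{-M_{i-1}}\le\delta e^{-\Lambda}$, by \eqref{growth} and $M_{i-1}\ge3\ell$. For each good group, integrate the corresponding part of Proposition \ref{one}, taking the $t_j$ independent with the laws of $\nu$ conditioned on their labels. For the bad groups use $\osc\le2$. The $i$-th term of \eqref{sum} is then
$$\lesssim b_i+\Lambda_i^{-1/2}+(\Lambda_i/N_s)^{1/2}.$$
The first two terms are summable over all $i$. The third sums to $O(2^{-s})$ over $i_{s-1}<i\le i_s$. This proves \eqref{sum}.
\end{proof}

\subsection{Finding the pattern}

We use Frostman's lemma in the following form \cite[Lemma 3.1.1]{BP}: a compact set $E\subset\R^d$ with $\HH^h(E)>0$ carries a non-zero measure that gives every ball $B$ mass at most $h(|B|)$.

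\begin{proof}[Proof of Theorem \ref{B}]
Take $T$ and $\nu$ from Proposition \ref{cantor}. The map $t\mapsto\psi_t$ is affine, so $\HH^g(\Psi)=0$.

Let $E$ be compact with $\HH^h(E)>0$, and let $\mu$ be the projection of a Frostman measure on $E$ to the first coordinate. If $0<s\le r\le1$, the part of $E$ in a slab of width $r$ is covered by $O_E(rs^{-d})$ balls of diameter $s$. Taking the infimum over $s$, we get
$$\mu(I)\le C|I|e^{L(|I|)}\qquad\text{for all intervals $I$ with }|I|\le1.$$
The patterns $\psi_t$ are translation invariant. After restricting, translating and normalizing, we may thus assume that $\mu$ is a probability measure on $[0,1/4]$. It suffices to find twelve distinct points in its support that solve some $\psi_t$.

\textbf{Claim:} for $\nu$-almost every $t$, the law of $\sigma_t$ under $\mu^4$ is absolutely continuous.

Let $\delta_i:=e^{-M_i}$, and let $f_i$ be the convolution of $\mu$ with the uniform density on $[0,\delta_i]$. For large $i$, it is supported in $[0,1/2]$ and $f_i\le Ce^{\Lambda_i/2}\le e^{\Lambda_i}$. By \eqref{sum}, for $\nu$-almost every $t$ the numbers $\varepsilon_i:=\osc(G_{f_i,t},3\delta_{i-1})$ are summable.

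Fix such a $t$ and write $G_i:=G_{f_i,t}$. Then $G_i$ is the law of $\sigma_t$ under $\mu^4$, convolved with a probability measure $\kappa_i$ on $[-3\delta_i,3\delta_i]$. Since $G_i*\kappa_{i-1}=G_{i-1}*\kappa_i$,
$$\|G_i-G_{i-1}\|_1\le\|G_i-G_i*\kappa_{i-1}\|_1+\|G_{i-1}*\kappa_i-G_{i-1}\|_1\le\varepsilon_i+\varepsilon_{i-1}.$$
So $G_i$ converges in $L^1$, and the limit $G$ is the density of the law of $\sigma_t$.

\textbf{Claim:} for such a $t$, the pattern $\psi_t$ has a solution with distinct entries in the support of $\mu$.

The measure $\mu$ has no atoms, since an atom would give the law of $\sigma_t$ an atom at $0$. Disintegrate $\mu^4=\int_S\mu_u\,G(u)\,du$. Here $S$ is a Borel set of positive Lebesgue measure on which $G>0$, and $\mu_u$ is a probability measure on $(\operatorname{supp}\mu)^4\cap\sigma_t^{-1}(u)$. By the Lebesgue density theorem, the set
$$\Omega:=\{(u,v)\in S^2:(u+v)/2\in S\}$$
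has positive area. Hence
$$\int_\Omega\mu_u\otimes\mu_v\otimes\mu_{(u+v)/2}\,du\,dv$$
is a non-zero measure carried by the solutions $(x,y,z)$ of $\psi_t=0$.

Any two of $u$, $v$, $(u+v)/2$ are linear coordinates on the plane. So the marginal of this measure on any two of the three blocks $x,y,z$ is absolutely continuous with respect to $\mu^8$. As $\mu$ has no atoms, almost every solution has twelve distinct entries. These are the first coordinates of twelve distinct points of $E$.
\end{proof}

\section{Applications}\label{secApp}

We record some consequences of Theorem \ref{A}. We use the fact that Lipschitz maps between subsets of Euclidean spaces preserve $\HH^{h^*}$-null sets and sets of $\sigma$-finite $\HH^{h^*}$ measure.

\begin{corollary}\label{full}
Every family of linear patterns in $\R^d$ that has $\sigma$-finite Hausdorff measure for the function $1/\log(1/r)$ is avoided by a compact set of Hausdorff dimension $d$.
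\end{corollary}

\begin{proof}
Take $h(r)=r^{d-1/2}$, so that $L(r)=\frac12\log(1/r)$ for small $r$. The measure given by Theorem \ref{A} satisfies $\mu(U)\le|U|^{d-o(1)}$.
\end{proof}

The next two corollaries extend the results of \cite{Kel2,Mag,Yav} on proportions, quotients, differences and triangles to uncountable sets of forbidden values.

\begin{corollary}
Let $h\prec x$, and let $A\subset\R$ have $\sigma$-finite $\HH^{h^*}$ measure. There is a compact set $E\subset\R\setminus\{0\}$ with $\HH^h(E)>0$ such that none of the numbers
$$\frac{z-x}{z-y},\qquad\frac yx,\qquad y-x$$
belongs to $A$ when $x,y,z\in E$ are distinct.
\end{corollary}

\begin{proof}
Apply Theorem \ref{A} to the patterns $x-\alpha y+(\alpha-1)z$, $y-\alpha x$ and $y-x-\alpha$, for $\alpha\in A$, together with the one-variable pattern $x$.
\end{proof}

\begin{corollary}
Let $h\prec x^2$, and let $A\subset\C$ have $\sigma$-finite $\HH^{h^*}$ measure. There is a compact set $E\subset\C$ with $\HH^h(E)>0$ such that $(z-x)/(z-y)\notin A$ for all distinct $x,y,z\in E$.
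\end{corollary}

\begin{proof}
Identify $\C$ with $\R^2$, and use the patterns $\operatorname{Re}(x-\alpha y+(\alpha-1)z)$ for $\alpha\in A$.
\end{proof}

M\'ath\'e \cite{Mat} constructed sets of full dimension that are linearly independent over $\Q$. The field can be taken to be uncountable.

\begin{corollary}
Let $h\prec x$. Let $C\subset\R$ be a set that, along some sequence $r\to0$, can be covered by $L(r)^{o(1)}$ intervals of length $r$. Then there is a compact set $E\subset\R$ with $\HH^h(E)>0$ that is linearly independent over the field $\Q(C)$.
\end{corollary}

\begin{proof}
The covering hypothesis gives $\HH^{h^*}(C^n)=0$ for every $n$. Each tuple of elements of $\Q(C)$ is the image of a point of some $C^n$ under one of countably many rational maps, and these maps are locally Lipschitz away from their poles. So the patterns with coefficients in $\Q(C)$ form an $\HH^{h^*}$-null family, and Theorem \ref{A} applies.
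\end{proof}

Since $L(r)\to\infty$, there are Cantor sets $C$ with this covering property for every $h\prec x$.

\end{document}
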